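\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Qt}{\mathcal{Q}[2]}
\newcommand{\Qone}{\mathcal{Q}_1[2]}
\newcommand{\V}{\mathbb{V}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ftwo}{\mathbb{F}_2}
\newcommand{\Gr}{\mathrm{Gr}^W}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\vo}{{\circ}}
\newcommand{\vi}{{\bullet}}

\begin{document}

\title[Pointed genus three curves with level two structure]
{Equivariant cohomology of the moduli space of pointed genus three curves with level two structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rational cohomology of the moduli space $\M_{3,1}[2]$ of pointed genus three curves with level two structure, and of its quartic locus, in every degree and weight, as representations of $\mathrm{Sp}(6,\ftwo)$. The main step extends Bergvall's computation for plane quartics with level two structure from constant coefficients to the standard local system. We also show that the cohomology of $\M_{3,n}[2]$ is of Tate type exactly when $n\le 1$.
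\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the rational cohomology of the moduli space $\M_{3,1}[2]$ of genus $3$ curves with a marked point and a level $2$ structure, and that of its open subspace $\Qone$ of pointed plane quartics. The group $G=\mathrm{Sp}(6,\ftwo)$ permutes the level structures, and we describe each weight graded piece of each cohomology group as a representation of $G$.

Without level structure the question goes back to Looijenga \cite{looijenga}; see also \cite{bt}. Bergvall \cite{bergvall} found the cohomology of the unpointed quartic locus $\Qt$ as a representation of $G$, and Bergstr\"om and Bergvall \cite{bb} went on to compute the weighted Euler characteristic of $\mathcal{A}_3[2]$. The paper \cite{bergvall} also treats the strata of $\Qone$ defined by the tangent line at the marked point. This gives the weighted Euler characteristic of $\Qone$, but the residue maps between the strata are left open. Finding their kernels amounts to computing the cohomology of $\Qt$ with coefficients in the local system $\V$ whose fibre at $C$ is $H^1(C)$. That computation is our main result. It cannot be read off from the Euler characteristic, in which many irreducible representations cancel.

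We find the kernels on the Deligne--Mumford boundary, where they become spaces of flows on dual graphs. The use of Deligne's weight spectral sequence to pass from moduli spaces to graphs follows Chan, Galatius and Payne \cite{cgp}. The classes we need lie below the top weight, so we must also use the linear relations among the boundary divisors of each stratum.

In Section~\ref{backgroundsec} we recall the results of \cite{bergvall} and isolate what remains to be found. Section~\ref{flowsec} translates the problem into one about flows, and Section~\ref{threesec} solves it. In Section~\ref{pointedsec} we assemble the cohomology of $\Qone$ and $\M_{3,1}[2]$. Section~\ref{moresec} shows that a cusp form appears as soon as there are two marked points, so that our results cover the whole range in which the cohomology is of Tate type. We do not determine the cohomology for two or more points, nor the extension classes between different weights.

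The main results are Theorems~\ref{twisted} and~\ref{poinc}, and the multiplicities of the irreducible representations are in Section~\ref{tablesec}.

\section{Background}
\label{backgroundsec}

Moduli spaces are complex stacks, and cohomology has rational coefficients.

\subsection{The standard local system}
Let $\mathcal{H}=\M_3[2]\setminus\Qt$ be the hyperelliptic locus. The hyperelliptic involution preserves level $2$ structures and acts as $-1$ on $\V$. Hence $H^*(\mathcal{H},\V)=0$, and the Gysin sequence gives $H^*(\M_3[2],\V)=H^*(\Qt,\V)$. We denote these groups by $H^*(\V)$. They vanish above degree $6$, because $\Qt$ is affine of dimension $6$. If $\mathcal{X}$ is $\Qt$ or $\M_3[2]$ and $\mathcal{X}_1$ is its universal curve, the Leray spectral sequence degenerates and gives
\begin{equation}\label{leray}
H^k(\mathcal{X}_1)=H^k(\mathcal{X})\oplus H^{k-1}(\V)\oplus H^{k-2}(\mathcal{X})(-1).
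\end{equation}

\subsection{The strata}
Let $\mathcal{B}\subset\Qone$ be the smooth divisor where the marked point lies on a bitangent or a hyperflex line, and let $\mathcal{U}$ be its complement. In \cite{bergvall} they are called $\mathcal{Q}_{\overline{\mathrm{btg}}}[2]$ and $\mathcal{Q}_{\overline{\mathrm{ord}}}[2]$.

\begin{thm}[Bergvall \cite{bergvall}]\label{known}
For each of $\Qt$, $\mathcal{H}$, $\mathcal{B}$ and $\mathcal{U}$, the group $H^k$ is pure of type $(k,k)$. The Betti numbers are as follows.
{\small\[
\begin{array}{c|rrrrrrrr}
k&0&1&2&3&4&5&6&7\\\hline
\Qt&1&35&490&3485&13174&24920&18375&\\
\mathcal{H}&36&720&5580&20880&37584&25920&&\\
\mathcal{B}&28&1148&18760&155260&681352&1495592&1294580&\\
\mathcal{U}&1&62&1576&21125&159909&678068&1483314&1302665
\end{array}
\]}
\end{thm}

The corresponding representations of $G$ are tabulated in \cite{bergvall}. By purity, the Gysin sequence of $\mathcal{B}\subset\Qone$ breaks into exact sequences
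\[
0\to\Gr_{2k}H^k(\Qone)\to H^k(\mathcal{U})\to H^{k-1}(\mathcal{B})(-1)\to\Gr_{2k}H^{k+1}(\Qone)\to0,
\]
and no other weights occur. Thus $H^k(\V)$ has at most two graded pieces,
\[
M^k=\Gr_{2k}H^k(\V),\qquad L^k=\Gr_{2k+2}H^k(\V),
\]
both of Tate type. By \eqref{leray}, in the representation ring of $G$ we have
\begin{equation}\label{euler}
M^k-L^{k-1}=H^{k-1}(\mathcal{B})-H^k(\mathcal{U})+H^k(\Qt)-H^{k-1}(\Qt).
\end{equation}
Since $M^7=0$, it remains to find $L^k$ for $k\le5$.

\section{Flows on dual graphs}
\label{flowsec}

\subsection{Principal functions}
Let $R$ be a punctured surface, possibly disconnected, and let $\Mod(R)$ be its pure mapping class group. A curve in $R$ means an isotopy class of essential simple closed curves $c$, and $T_c$ is its Dehn twist. We call a $\QQ$-valued function $f$ on the set of curves \emph{principal} if there are a finite index subgroup $\Delta\subset\Mod(R)$ and a homomorphism $\lambda\colon\Delta\to\QQ$ such that $\lambda(T_c^m)=mf(c)$ whenever $T_c^m\in\Delta$. By averaging, we may take for $\Delta$ any finite index subgroup preserving $f$. A function is principal if and only if it is principal on every component of $R$.

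The name has the following meaning. For suitable $m$, the cover of the moduli stack defined by $\Delta$ extends to an \'etale cover of the stack obtained from the Deligne--Mumford compactification by extracting $m$th roots of the boundary branches. This is a smooth compactification with normal crossings boundary. Its strata are indexed by $\Delta$-orbits of multicurves $\gamma$, and its meridians are the elements $T_c^m$. We write $\Mb_\gamma$ for the normalized closed stratum, with the branches of its nodes labelled, and $D_c$ for $m$ times the boundary divisor of $c$. By the residue sequence, a $\Delta$-invariant function $f$ is principal if and only if $\sum f(c)D_c$, summed over orbits, vanishes in $H^2$.

\begin{lem}\label{deligne}
Let $\M$ be the cover defined by $\Delta$. Then $\Gr_{2k}H^k(\M)$ is the space of $\Delta$-invariant alternating functions $a$ on ordered multicurves with $k$ curves such that, for every multicurve $\sigma$ with $k-1$ curves, the function $c\mapsto a(\sigma,c)$ is principal on $R\setminus\sigma$.
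\end{lem}

\begin{proof}
By Deligne's weight spectral sequence (\cite{deligne}, and \cite{cgp} for stacks), the groups $\Gr_{2k}H^k$, $\Gr_{2k}H^{k+1},\dots$ are the cohomology of the complex
\begin{equation}\label{complex}
\prod_{|\gamma|=k}H^0(\Mb_\gamma)\xrightarrow{\ d\ }\prod_{|\sigma|=k-1}H^2(\Mb_\sigma)\xrightarrow{\ d\ }\cdots,
\end{equation}
in which one takes the invariant alternating elements. The component of $da$ at $\sigma$ is, up to a constant, the class of $\sum a(\sigma,c)D_c$.
\end{proof}

\subsection{The universal curve}
Let $S$ be a closed surface of genus $3$ and let $\Gamma$ be the kernel of $\Mod(S)\to G$. We identify a multicurve in $S$ with its dual graph. A \emph{flow} on a graph is a rational $1$-cycle, viewed as a function on oriented edges. Removing a curve $c$ from a multicurve $\delta$ contracts an edge. If $c$ is not a loop, a flow on $\delta\setminus c$ lifts uniquely to $\delta$, and so has a value on $c$.

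A \emph{$k$-flow} assigns a flow $\phi_\gamma$ to each ordered multicurve $\gamma$ with $k$ curves, in an alternating and $\Gamma$-equivariant way, subject to three conditions.
\begin{itemize}
\item[(F0)] The flow $\phi_\gamma$ vanishes on all edges incident to a vertex of positive genus.
\item[(F1)] If $|\sigma|=k-1$ and $e$ is an oriented edge of $\sigma$, then $c\mapsto\phi_{(\sigma,c)}(e)$ is principal on $S\setminus\sigma$.
\item[(F2)] For each $\delta=(c_0,\dots,c_k)$ there is a function $\pi_\delta$ on the vertices of $\delta$ such that, for all $c_i$ which are not loops,
\[
(-1)^{k-i}\phi_{\delta\setminus c_i}(c_i)=\pi_\delta(\text{head of }c_i)-\pi_\delta(\text{tail of }c_i).
\]
\end{itemize}
Condition (F2) says that the left hand sides add up to zero around each cycle.

\begin{prop}\label{flows}
The representation $L^k$ is isomorphic to the space of $k$-flows.
\end{prop}

\begin{proof}
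By \eqref{leray}, $L^k$ is the quotient of $\Gr_{2k+2}H^{k+1}(\M_{3,1}[2])$ by the classes pulled back from $\M_3[2]$. In a boundary stratum of $\M_{3,1}[2]$ lying over $\gamma$, the marked point lies either on a vertex $v$, which preserves the codimension, or on a rational component inserted in an edge $e$, which raises it by one. An invariant alternating function $a$ on multicurves with $k+1$ curves in the pointed surface is therefore a pair $(\pi,\phi)$. Here $\pi_\delta$ is a function on vertices for $|\delta|=k+1$, and $\phi_\gamma$ is a $1$-chain for $|\gamma|=k$. To define $\phi_\gamma(e)$, place the point between two parallel copies of $e$, list the copy next to the tail of $e$ last and the other copy in the place of $e$, and evaluate $a$.

At a stratum $(\sigma,e)$ the condition of Lemma~\ref{deligne} is (F1). The closed stratum $(\gamma,v)$ is the universal curve $q\colon\mathcal{C}_v\to\Mb_\gamma$ belonging to $v$, and there the condition is the vanishing of the class
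\[
Z_v=\sum_e\phi_\gamma(e)\,s_e+\sum_{c,u}\pi_{(\gamma,c)}(u)\,D_{c,u}.
\]
The first sum runs over the oriented edges leaving $v$, with $s_e$ the corresponding section. In the second, $u$ runs over the vertices of $(\gamma,c)$ above $v$, and $D_{c,u}$ is the corresponding component of $q^*D_c$.

Suppose that all $Z_v$ vanish. The degree on a general fibre shows that $\phi_\gamma$ is a cycle, and the degrees on the components of fibres with one node give (F2). Now restrict the homomorphism $\lambda$ attached to $(\gamma,v)$ to the point pushing subgroup. We get a class in $H^1(S_v)$, where $S_v$ is the subsurface of $v$, with values $\pm\phi_\gamma(e)$ around the punctures. It is invariant under a power of each Dehn twist, so it vanishes on the nonseparating curves of $S_v$. These span $H_1(S_v)$ if the genus is positive, which gives (F0). Thus $\phi$ is a $k$-flow. It is zero if and only if every $\pi_\delta$ is constant and $a$ is a pullback.

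Conversely, let $\phi$ be a $k$-flow, and choose each $\pi_\delta$ in (F2) with sum zero. Then $Z_v=q^*z_v$ for some $z_v\in H^2(\Mb_\gamma)$. Indeed, $Z_v$ is vertical if $v$ has positive genus, it is linearly equivalent to a vertical divisor if $v$ has genus zero, and it has degree zero on the components of fibres with one node.

We claim that $z_v$ does not depend on $v$. Let $\gamma=(\sigma,e)$, where $e$ goes from $v$ to $v'\ne v$. Pulling back $Z_v$ and $Z_{v'}$ along the two sections given by $e$ and using (F2), we get
\[
z_v-z_{v'}=-\phi_\gamma(e)(\psi+\psi')+\sum_c\phi_{(\sigma,c)}(e)D_c,
\]
where $\psi,\psi'$ are the cotangent classes at the node. Let $e_1,\dots,e_r$ be the other oriented edges leaving $v$, and put $f(c)=-\sum_i\phi_{(\sigma,c)}(e_i)$ for all curves $c$ in $S\setminus\sigma$. The normal class of the branch $D_e$ is $-(\psi+\psi')$, so the right hand side is the restriction of $\sum f(c)D_c$ from $\Mb_\sigma$. It vanishes by (F1).

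Hence, in the complex \eqref{complex} for $\M_{3,1}[2]$, the element $d(\pi,\phi)$ is the pullback of an element $z$ of the complex for $\M_3[2]$. Pullback is injective on these complexes, and by \eqref{leray} also on their cohomology. So $z=db$ for some $b$, and $(\pi-b,\phi)$ is a cocycle with flow $\phi$.
\end{proof}

\section{Flows in genus three}
\label{threesec}

\subsection{Graphs and level structures}
We write $\vo$ and $\vi$ for vertices of genus $0$ and $1$, and $\ell$, $\ell\ell$, $\ell\ell\ell$ for a vertex of genus $0$ with one, two or three loops. The signs $-$, $=$, $\equiv$ denote single, double and triple edges. The graph $\triangle[X]$ has two vertices of genus $0$ joined by a double edge $y,z$, and joined to the first vertex of $X$ by edges $x$ and $x'$ respectively. The following graphs have only vertices of genus $0$:
\begin{itemize}
\item $\Theta$, two vertices joined by four edges;
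\item $N$, a triangle with a single edge $x$ and two double edges $y,z$ and $w,w'$;
\item $\square$, a square with opposite single edges $x,x'$ and double edges $y,z$ and $w,w'$;
\item $K_4$, the complete graph.
\end{itemize}
There are $9$, $12$, $8$ and $5$ stable graphs of genus $3$ with $3$, $4$, $5$ and $6$ edges. Ten of them have only bridges and loops, with each loop at a vertex of positive genus or of valence at most $4$. The others, by number of edges, are
\[
\begin{array}{c|l}
3&[\ell\ell\ell],\ [\ell\ell{-}\vi],\ [\vo{\equiv}\vi],\ [\ell{=}\vi],\ [\vi{-}\vo{=}\vi]\\[2pt]
4&\Theta,\ [\vo{\equiv}\ell],\ [\vo{\equiv}\vo{-}\vi],\ \triangle[\vi],\ [\ell{=}\ell],\ [\ell{=}\vo{-}\vi],\ [\vi{-}\vo{=}\vo{-}\vi],\ [\ell\ell{-}\ell],\ [\vi{=}\vo{-}\ell]\\[2pt]
5&N,\ \triangle[\ell],\ \triangle[\vo{-}\vi],\ [\vo{\equiv}\vo{-}\ell],\ [\ell{=}\vo{-}\ell],\ [\vi{-}\vo{=}\vo{-}\ell]\\[2pt]
6&K_4,\ \square,\ \triangle[\vo{-}\ell],\ [\ell{-}\vo{=}\vo{-}\ell].
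\end{array}
\]

We use the same letter for a curve and its class in $H_1(S,\ftwo)$. The curves $x,y,z$ always bound a pair of pants, so $z=x+y$ and $\Pi=\langle x,y\rangle$ is an isotropic plane. The curve $x'$ is homologous to $x$, and $w'=w+x$. A bridge cutting off a torus with homology $H$ is denoted by $b_H$; the subspace $H$ is a hyperbolic plane.

A mapping class which fixes each curve of a multicurve and each of its sides is a product of twists along these curves and along curves disjoint from them. Suppose that the curves span a Lagrangian $\Lambda$. The pointwise stabilizer of $\Lambda$ in $G$ is $\ftwo^6$, generated by the seven transvections along vectors of $\Lambda$, whose product is trivial. For $\Theta$, $[\vo{\equiv}\ell]$, $N$ and $K_4$, at least six of these transvections come from such twists. For these graphs, with labelled edges and vertices, the $\Gamma$-orbit is therefore determined by the classes of the curves. In particular, an element of $\Gamma$ exchanges the vertices of $\Theta$ and fixes its edges, so the flow on $\Theta$ is zero.

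For $\triangle[\ell]$, with loop $w$, five transvections occur and there are two orbits with given classes. They are distinguished by the homology $\Sigma$ of the torus which is bounded by $x,x'$ and contains $w$. This is one of the two $3$-dimensional subspaces of $\Pi^\perp$ which contain $w$ and meet $\Pi$ in $\langle x\rangle$.

Every loop lies in a one-holed torus disjoint from the other curves. The half twist of this torus belongs to $\Gamma$ and reverses the loop; we call it a \emph{flip}. Hence equivariant flows vanish on loops.

\subsection{Principal functions on the pieces}

\begin{lem}\label{pieces}
Let $f$ be a function on the curves of a connected surface $R$, invariant under a finite index subgroup of $\Mod(R)$.
\begin{itemize}
\item[(a)] Let $R$ be a sphere, and suppose that $f(c)=f_I$ depends only on the set $I$ of punctures enclosed by $c$. Then $f$ is principal if and only if $\sum_{j\ne i}f_{ij}=0$ for all $i$ and $f_I=\sum_{\{i,j\}\subset I}f_{ij}$ for all $I$.
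\item[(b)] Let $R$ be a sphere with four punctures. Then $f$ is principal if and only if its means over the three $\Mod(R)$-orbits of curves add up to zero.
\item[(c)] Let $R$ be a torus with $r\le3$ punctures, and let $f$ be invariant under squares of Dehn twists. Then $f$ is principal if and only if its values on the $3\cdot2^{r-1}$ nonseparating classes mod $2$ add up to zero, and its value on each separating curve is $12$ times its mean over the nonseparating classes on the genus one side.
\item[(d)] Let $R$ be the sphere in $[\vo{\equiv}\ell]$ with punctures $x,y,z,w^+,w^-$, and let $f$ be invariant under the elements of $\Gamma$ fixing $x,y,z,w$. Then $f$ is principal if and only if, for every ordering of $x,y,z$,
\[
f(b_H)=f(x')+f(y')+f(z'),\qquad f(w+x)=-\tfrac12(\bar f_y+\bar f_z).
\]
Here $x',y',z'$ are homologous to $x,y,z$ and disjoint from $b_H$, and $\bar f_y$ is the mean of $f$ over the two orbits of curves homologous to $y$.
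\end{itemize}
\end{lem}

\begin{proof}
Part (a) is the standard description of $H^1(\M_{0,n})$, and (b) says that a divisor on a complete curve has degree zero.

For (c), the versal deformations of the curve singularities $A_2$, $A_3$, $D_4$ show that the projectivized complements of the corresponding reflection arrangements are finite covers of $\M_{1,r}$ for $r=1,2,3$, up to the generic automorphism when $r=1$. The hyperplanes correspond to the nonseparating classes mod $2$, and their meridians are squares of twists. So $H^1$ of the cover consists of the functions on these classes with sum zero. The chain relations \cite{fm} write a separating twist as $(T_1T_2)^6$ or $(T_1T_2T_3)^4$. Both are products of six meridians, in which the classes on the genus one side occur equally often.

In (d), a twist around $\{w^\pm,x\}$ acts as the transvection along $w+x$. The cover defined by $\Gamma$ is therefore obtained by placing the punctures at $\xi^2,\eta^2,\zeta^2,0,\infty$. It is the complement of nine lines in $\mathbb{P}^2$, and a flip inverts $\xi,\eta,\zeta$. The invariant part of $H^1$ has a basis given by the six units of the form $(\xi\pm\eta)^2/\xi\eta$. Their orders of vanishing give the two formulas.
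\end{proof}

Most instances of (F1) and (F2) hold automatically for an equivariant system of flows satisfying (F0). The function in (F1) is zero if $e$ is a bridge, or a loop at a vertex of positive genus or of valence $3$. If $e$ is a loop at a vertex of genus $0$ and valence $4$, the function is supported on this vertex and a flip changes its sign, so it is principal by (b). Condition (F2) is needed only at $N$, $K_4$, $\square$ and the graphs $\triangle[X]$. In the other graphs with five or six edges, contracting an edge of a cycle leaves only bridges and loops.

Order $\triangle[X]$ as $(x,x',y,z,\nu)$, where $\nu$ lists the curves of $X$, and orient $x$ towards $X$. A hyperelliptic involution exchanges $x$ and $x'$ and fixes the other curves. Hence (F2) for the cycle through $x,x',z$ reads
\begin{equation}\label{triangle}
\phi_{(x,x',y,\nu)}(x)=-2\phi_{(x,y,z,\nu)}(x),
\end{equation}
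and the cycle through $y$ gives the same equation with $y$ and $z$ exchanged. When the flows in \eqref{triangle} depend only on the classes of the curves and on the plane $H$, as they will below, (a) shows that \eqref{triangle} is also condition (F1) at $[\ell\ell{-}\vi]$ and $[\ell\ell{-}\ell]$.

\subsection{At most four curves}
Let $G_\Lambda\subset G$ be the stabilizer of a Lagrangian. It permutes the seven points of the Fano plane $\Lambda\setminus0$.

\begin{prop}\label{four}
We have $L^k=0$ for $k\le3$, and $L^4\cong\Ind_{G_\Lambda}^G(\QQ^7/\QQ)$, of dimension $810$.
\end{prop}

\begin{proof}
In a graph with at most three edges, every cycle which avoids the vertices of positive genus is a loop. This proves the first statement.

Let $\phi$ be a $4$-flow. On $[\vo{\equiv}\ell]$, ordered as $(x,y,z,w)$, let $\tau(x,y,w)$ be the flow leaving the trivalent vertex along $x$. This is a function on ordered bases of Lagrangians, and
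\[
\tau(x,z,w)=-\tau(x,y,w),\qquad \tau(x,y,w)+\tau(y,z,w)+\tau(z,x,w)=0.
\]
Condition (F2) at $N$, for the cycle through $x,w,y$, reads $\tau(x,y,w')=\tau(x,w,z)$. Given the first equation, this says that $\tau(x,y,w)=\tau(x,w,y)$. So for each $\Lambda$, the value $\tau(x,y,w)$ is an antisymmetric function of the pair $(y+w,z+w)$, that is, a $1$-cochain on the complete graph on $\Lambda\setminus0$. The second equation is the cocycle condition on noncollinear triples. It implies the cocycle condition on a line, by coning with a point outside the line. Hence the solutions are
\[
\tau(x,y,w)=h_\Lambda(y+w)-h_\Lambda(z+w),
\]
where the $h_\Lambda$ are arbitrary functions on $\Lambda\setminus0$, taken modulo constants.

It remains to show that each such $\tau$ extends uniquely to a $4$-flow. We allow $b_H$ as second or third argument of $\tau$, with the meaning that we take $4$ times the sum over $H\setminus0$. Note that $\tau(x,y,w)$ changes sign under $w\mapsto w+x$.

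By (c), condition (F1) at $[\vo{\equiv}\vi]$ prescribes the flows on $[\vo{\equiv}\vo{-}\vi]$ and $\triangle[\vi]$. On the first of these the value on $x$ is $\tau(x,y,b_H)$. The sign change shows that the required sum over twelve classes vanishes, and that the flow on $\triangle[\vi]$ vanishes on $x$, as (F0) demands. That flow is well defined, since exchanging $x$ and $x'$ reverses both the ordering and the direction.

Next, \eqref{triangle} and (F1) at $[\ell{=}\vi]$ and $[\vi{-}\vo{=}\vi]$ prescribe the flows on $[\ell{=}\ell]$, $[\ell{=}\vo{-}\vi]$ and $[\vi{-}\vo{=}\vo{-}\vi]$. Order such a graph as $(x,x',c_1,c_2)$, where each $c_i$ is a loop or a bridge. The flow leaving the vertex of $c_1$ along $x$ must be $-2\tau(x,c_1,c_2)$. This is well defined by the symmetry of $\tau$, and it satisfies the two instances of (F1) by (c) and the sign change.

The only condition left is (F1) at $[\ell\ell\ell]=(x,y,w)$. Orient $x$ away from its end $x^+$ and put $\tau=\tau(x,y,w)$. In the notation of (a),
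\[
f_{x^+y^\pm}=-f_{x^-y^\pm}=-\tau,\qquad f_{x^+w^\pm}=-f_{x^-w^\pm}=\tau,
\]
and the other pairs have value $0$. The triples $x^+y^+y^-$ and $x^+w^+w^-$ have values $-2\tau$ and $2\tau$, and the other triples containing $x^+$ have value $0$. So $f$ is principal.
\end{proof}

\subsection{Five curves}
We define four representations of $G$.
\begin{itemize}
\item $R_1=\Ind_{G_\Lambda}^G(\QQ^{28}/\QQ^7)$. Here $\QQ^{28}$ is the space of functions of a point of the Fano plane and a line not containing it, and $\QQ^7$ is the subspace of functions of the point alone.
\item $R_2$ is induced from the character $b\mapsto(-1)^{b_{23}+b_{34}}$ of the group of upper triangular matrices in $G$, for a symplectic basis $e_1,e_2,e_3,e_3^*,e_2^*,e_1^*$.
\item $R_3$ is the space of functions $p(x,y,w,\Sigma)$ which change sign under $y\mapsto y+x$, under $w\mapsto w+x$ and under the change of $\Sigma$, and which satisfy $p(x,w,y,\Sigma^\perp)=p(x,y,w,\Sigma)$.
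\item $R_4$ is the space of functions $u(\Pi,H)$, with $H\subset\Pi^\perp$ a hyperbolic plane, such that $\sum_{H'\subset\langle x\rangle+H}u(\Pi,H')=0$ for all $H$ and all $x\in\Pi\setminus0$.
\end{itemize}
Their dimensions are $2835$, $2835$, $2835$ and $1890$.

\begin{prop}\label{five}
We have $L^5\cong R_1\oplus R_2\oplus R_3\oplus R_4$, of dimension $10395$.
\end{prop}

\begin{proof}
If a graph has a trivalent vertex with edges $x,y,z$, a flow gives a vector with sum zero, consisting of its three values leaving that vertex. Let $\Phi_x(\Sigma,w)$ be this vector for $\triangle[\ell]$, ordered as $(x,y,z,x',w)$. Let $F_x(w)$ be this vector for $N$, ordered as $(x,y,z,w,w+x)$. Cyclic permutations of $x,y,z$ define $\Phi_y,\Phi_z,F_y,F_z$. We write $p(x,y,w,\Sigma)$ and $s(x,y,w)$ for the $x$-coordinates of $\Phi_x$ and $F_x$, and a bar for the mean over the two choices of $\Sigma$. Put
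\[
\Psi(H,w)=\sum_{v\in\{x,y,z\}}\Phi_v(\langle v\rangle+H,w),\qquad w\in H\setminus0.
\]

\emph{Step 1: the equations.} We claim that a $5$-flow is the same as a system of flows on $N$ and $\triangle[\ell]$ which satisfies
\begin{align}
\sum_{w\in\Sigma\setminus\langle x\rangle}\Phi_x(\Sigma,w)&=0,\label{A}\\
\sum_{w\in H\setminus0}\Psi(H,w)&=0,\label{B}\\
\bar\Phi_y(w)+\bar\Phi_z(w)&=2F_x(w),\label{C}\\
p(x,w,y,\Sigma^\perp)-p(x,y,w,\Sigma)&=2s(x,y,w),\label{D}
\end{align}
together with three conditions involving $N$ alone: (F2) at $K_4$, (F1) at $\Theta$, and (F1) for the loop of $[\vo{\equiv}\ell]$.

By (c), condition (F1) at $\triangle[\vi]$ says that \eqref{A} holds and that the flow on $(x,y,z,x',b_H)$ is $4\sum_{w\in H\setminus0}\Phi_x(\langle x\rangle+H,w)$. By (d), condition (F1) for the edges $x,y,z$ of $[\vo{\equiv}\ell]$ says that \eqref{C} holds and that the flow on $(x,y,z,b_H,w)$ is $\Psi(H,w)$. Condition (F1) at $[\vo{\equiv}\vo{-}\vi]$ is then \eqref{B}, both on the torus and on the sphere.

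Equation \eqref{triangle} says that the flow on $(x,x',y,b_H,w)$ has the value $-2\Psi(H,w)_x$ on $x$. This changes sign under $y\mapsto y+x$. So (F1) at $[\vi{=}\vo{-}\ell]$ only prescribes the flow on $(x,x',b_{H'},b_H,w)$, as $4$ times the sum of these values over $y\in H'\setminus0$. All flows are now determined, and (F1) at $[\vi{-}\vo{=}\vo{-}\vi]$ follows from \eqref{B}.

Consider (F1) at $[\ell{=}\ell]=(x,x',y,w)$, with $x$ oriented towards the vertex of $w$. On this vertex, the two orbits of curves of class $w+x$ have the value $-p(x,w,y,\Sigma^\perp)$. The third orbit consists of curves $b_H$, with value $2\Psi(H,w)_x$. The mean over the two planes $H$ with $w\in H\subset\Sigma$ is $2p(x,y,w,\Sigma)+4s(x,y,w)$, by \eqref{C}. So by (b) the condition is \eqref{D}. At $[\ell{=}\vo{-}\vi]=(x,x',y,b_H)$, condition (F1) follows on the torus from \eqref{B}, and on the sphere from (F1) at $(x,x',y,w)$ by summing over $w\in H\setminus0$.

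The first term and the right hand side of \eqref{D} change sign under $w\mapsto w+x$. Hence so does $p(x,y,w,\Sigma)$. Condition (F2) at $\square$, for the cycle through $x,w,x',y$, reads
\[
2s(x,y,w)+p(x,w,z,\Sigma^\perp)-p(x,y,w',\Sigma)=0,
\]
and therefore follows from \eqref{D}. Such cycles span the homology of $\square$. This proves the claim.

\emph{Step 2: the flows on $N$.} Fix $\Lambda$ and put $X=w+x$, $Y=w+y$, $Z=w+z$. The lines of the Fano plane are $\Pi=\{x,y,z\}$, $A_x=\{x,w,X\}$, $C_x=\{x,Y,Z\}$ and their cyclic permutations. The group $\mathrm{GL}(\Lambda)$ acts by even permutations, so $(x,y,z,w,X,Y,Z)$ defines an orientation of the seven points which does not depend on the basis.

The edges of a graph $K_4$ are all points except one, say $Z$, and its vertices are the lines not containing $Z$. Let $g_Z$ be the function $\pi_\delta$ of (F2), where $\delta$ is ordered so that $(\delta,Z)$ is positively oriented. We extend $g_Z$ linearly to formal sums of lines.

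On $N=(x,y,z,w,X)$, write the flows along $y,z,w,X$ towards the vertex of valence $4$ as $\frac12(\alpha-s)$, $\frac12(-\alpha-s)$, $\frac12(s+\beta)$, $\frac12(s-\beta)$. Condition (F2) at $K_4$ says
\[
\tfrac12(\alpha+\beta)=g_Z(C_z-A_y),\qquad\tfrac12(\alpha-\beta)=g_Y(C_y-A_z).
\]
Now split the first vertex of $\Theta=(y,z,w,X)$ along $x$, $Y$ or $Z$. The total flow along $y$ and $z$ into the second vertex is $-s$, $g_Z(\Pi-A_x)$ or $-g_Y(\Pi-A_x)$ respectively. A flow on $\Theta$ is determined by such totals over pairs of edges, so (F1) at $\Theta$ says
\[
s=g_Z(\Pi-A_x)-g_Y(\Pi-A_x).
\]
For arbitrary $g$, these formulas are compatible with the three relabellings $y\mapsto z$, $w\mapsto X$ and $y\leftrightarrow w$ of $N$. So the flows on $N$ satisfying the two conditions form the representation $R_1$.

Let subscripts on $\alpha,\beta,s$ indicate cyclic permutations, with $s_x=s$. Condition (F1) for the loop of $[\vo{\equiv}\ell]$ is $\sum_v(s_v+\beta_v)=0$, and substitution shows that it holds for all $g$.

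Equation \eqref{C} is equivalent to $\bar\Phi_x=F_y+F_z-F_x$. Since $s(x,w,y)=-s(x,y,w)$, the mean of \eqref{D} over $\Sigma$ says that $\bar p+s$ is symmetric in $y$ and $w$. We find
\begin{align*}
2(\bar p+s)&=\alpha_z-\alpha_y-s_y-s_z\\
&=g_Y(C_y+A_z-A_x-\Pi)-g_Z(C_z+A_y-A_x-\Pi).
\end{align*}
Exchanging $y$ and $w$ fixes $Y,Z,A_y,C_z$, and exchanges $\Pi$ with $A_x$ and $A_z$ with $C_y$. So the mean of \eqref{D} also holds for all $g$.

\emph{Step 3: the flows on $\triangle[\ell]$.} Fix $g$, and hence $\bar\Phi$. Write $\Phi=\bar\Phi+\Phi^\circ$ and $p=\bar p+p^\circ$. We must solve \eqref{A}, \eqref{B} and
\begin{equation}\label{E}
p^\circ(x,w,y,\Sigma^\perp)=p^\circ(x,y,w,\Sigma).
\end{equation}

Fix $\Pi$ and put $E=\Pi^\perp/\Pi$. The group $\mathrm{Hom}(E,\Pi)$ acts simply transitively on the sixteen hyperbolic planes $H\subset\Pi^\perp$. The trace pairing identifies its characters with the maps $\chi\colon\Pi\to E$. For $\epsilon\in E\setminus0$, consider the function $H\mapsto\Phi_x(\langle x\rangle+H,w)$, where $w\in H$ lifts $\epsilon$, and let $\Phi^\chi_{x,\epsilon}$ be its $\chi$-component. The components that occur are those with $\chi(x)=0$, which are invariant under $w\mapsto w+x$, and those with $\chi(x)=\epsilon$, which change sign. A component belongs to $\bar\Phi$ if the image of $\chi$ lies in $\langle\epsilon\rangle$, and to $\Phi^\circ$ otherwise. Equations \eqref{A} and \eqref{B} become
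\[
\sum_\epsilon\Phi^\chi_{x,\epsilon}=0\quad\text{if }\chi(x)=0,\qquad\qquad\sum_{v,\epsilon}\Phi^\chi_{v,\epsilon}=0\quad\text{for all }\chi.
\]
Both $F_x$ and $p$ change sign under $w\mapsto w+x$, so their components with $\chi(x)=0$ vanish. For $\bar p$ this holds by Step 2, and for $p^\circ$ it is required by \eqref{E}.

If $\chi=0$, all components belong to $\bar\Phi$ and are zero.

Let $\chi$ have kernel $\langle x\rangle$ and image $\langle\epsilon\rangle$, and let $\epsilon',\epsilon''$ be the other nonzero elements of $E$. By \eqref{C} we have $\Phi^\chi_{y,\epsilon}+\Phi^\chi_{z,\epsilon}=0$, so both equations reduce to
\[
\Phi^\chi_{x,\epsilon'}+\Phi^\chi_{x,\epsilon''}=-\Phi^\chi_{x,\epsilon}.
\]
The right hand side is given and has $x$-coordinate zero, and the two unknowns must have $x$-coordinate zero. So there is always a solution, with one free parameter: the difference between the $y$- and $z$-coordinates of $\Phi^\chi_{x,\epsilon'}-\Phi^\chi_{x,\epsilon''}$. The pairs $(\Pi,\chi)$ of this kind correspond to the complete isotropic flags. The unipotent radical of the stabilizer of $\Pi$ acts on the parameter through $\chi$. Exchanging $\epsilon'$ and $\epsilon''$ changes its sign. Exchanging $y$ and $z$ preserves it, because the ordering is reversed as well. These parameters therefore form $R_2$.

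Finally, let $\chi$ be invertible. The components $\Phi^\chi_{v,\chi(v)}$, for $v=x,y,z$, are the rows of a $3\times3$ matrix whose row sums and, by \eqref{B}, column sums vanish. Such a matrix is uniquely the sum of a symmetric one, determined by its arbitrary diagonal, and an antisymmetric one, which has one parameter. The diagonals are the components of $p^\circ$. They are subject only to \eqref{E}, and give $R_3$. The antisymmetric parameter is free. It does not depend on the ordering of $x,y,z$, since the two signs cancel. It therefore defines a function $u(\Pi,H)$ involving only invertible $\chi$, and these functions form $R_4$.
\end{proof}

\section{The moduli spaces $\Qone$ and $\M_{3,1}[2]$}
\label{pointedsec}

\begin{thm}\label{twisted}
The group $H^k(\Qt,\V)=H^k(\M_3[2],\V)$ vanishes unless $2\le k\le6$. Its weight graded pieces are $M^k$, of type $(k,k)$, and $L^k$, of type $(k+1,k+1)$, with dimensions
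\[
\begin{array}{c|rrrrr}
k&2&3&4&5&6\\\hline
M^k&27&630&5040&15840&16128\\
L^k&0&0&810&10395&26460.
\end{array}
\]
As representations of $G$ we have $L^4\cong\Ind_{G_\Lambda}^G(\QQ^7/\QQ)$ and $L^5\cong R_1\oplus R_2\oplus R_3\oplus R_4$, and all other pieces are given by \eqref{euler}.
\end{thm}

\begin{proof}
By Theorem~\ref{known}, the right hand side of \eqref{euler} has dimension $0$, $0$, $27$, $630$, $5040$, $15030$, $5733$, $-26460$ for $k=0,\dots,7$. Now apply Propositions~\ref{four} and~\ref{five} and the vanishing of $M^7$.
\end{proof}

To apply \eqref{leray} to $\M_{3,1}[2]$ we also need constant coefficients, which are much easier. As noted in \cite{bergvall}, there are exact sequences
\[
0\to\Gr_{2k}H^k(\M_3[2])\to H^k(\Qt)\to H^{k-1}(\mathcal{H})(-1)\to\Gr_{2k}H^{k+1}(\M_3[2])\to0,
\]
and they account for all the cohomology. So the first term determines the rest.

\begin{lem}\label{unpointed}
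The group $\Gr_{2k}H^k(\M_3[2])$ is zero for $1\le k\le5$. For $k=6$ it is $\Ind_{G_\Lambda}^G\QQ$, of dimension $135$.
\end{lem}

\begin{proof}
After complexification this group is $F^kH^k$, the space of logarithmic $k$-forms. The Torelli map identifies the coarse space of $\M_3[2]$ with the quotient of an open subset of the Siegel upper half space whose complement has codimension $2$. By Hartogs' theorem, such a form extends to an invariant holomorphic form on the whole half space. Freitag and Pommerening \cite{fp} showed that, in genus at least $2$, invariant holomorphic forms of less than the top degree extend holomorphically to smooth projective models of the quotient. So for $k\le5$ the class lies in $F^k\cap W_k$. This space is zero for $k>0$, since the cohomology is of Tate type.

For $k=6$ we use Lemma~\ref{deligne}. The function $a$ vanishes on $\square$, $\triangle[\vo{-}\ell]$ and $[\ell{-}\vo{=}\vo{-}\ell]$, where a hyperelliptic involution transposes two edges. It then vanishes on the graph with three bridges, by the condition at $[\ell{-}\ell{-}\ell]$. Indeed, the separating curves in the middle vertex form a single $\Gamma$-orbit, so Lemma~\ref{pieces}(b) applies. With the orientation used in Proposition~\ref{five}, the value on $K_4$ is a function of $\Lambda$ and the missing point. The condition at $N$ says that it depends only on $\Lambda$.
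\end{proof}

Equation \eqref{leray}, Theorem~\ref{twisted} and Lemma~\ref{unpointed} now give every weight graded piece of $H^*(\Qone)$ and $H^*(\M_{3,1}[2])$ as a representation of $G$. The Poincar\'e polynomial of $\M_3[2]$ comes out as
\[
1+t^2+230t^3+2095t^4+7706t^5+12799t^6+7680t^7,
\]
and we obtain the following.

\begin{thm}\label{poinc}
The cohomology groups of $\Qone$ and $\M_{3,1}[2]$ are of Tate type, and the Poincar\'e polynomials are
\begin{align*}
P(\Qone,t)={}&1+35t+491t^2+3547t^3+14294t^4+34255t^5\\
&+57784t^6+67508t^7+18375t^8,\\
P(\M_{3,1}[2],t)={}&1+2t^2+257t^3+2726t^4+13786t^5+41129t^6\\
&+57974t^7+12799t^8+7680t^9.
\end{align*}
\end{thm}

The lower bound of Fullarton and Putman \cite{fup} for $\dim H^7(\M_3[2])$ is quoted as $11520$ in the version of \cite{bergvall} that we cite. Their formula $|\mathrm{Sp}(2g,\mathbb{F}_p)|/(g(p^{2g}-1))$ gives $7680$, in agreement with the above.

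\section{More marked points}
\label{moresec}

\begin{thm}
The cohomology of $\M_{3,n}[2]$ is of Tate type if and only if $n\le1$. For $n\ge2$, the group $H^7(\M_{3,n}[2])$ has a nonzero component of type $(7,0)$.
\end{thm}

\begin{proof}
Let $n\ge2$ and let $(C,P_1,\dots,P_n)$ be a general point. The double cover of the plane branched along $C$ is a Del Pezzo surface $X$ of degree $2$. The level structure marks its Picard group up to the covering involution \cite{bergvall}. The preimage of the line $P_1P_2$ is a smooth anticanonical curve $A$, and $P_1-P_2$ is a point of order $2$ on $J=\mathrm{Jac}(A)$. As in \cite{looijenga}, we restrict line bundles to $A$. The simple roots of $K_X^\perp$ then give a point of $J^7$, up to sign.

This defines a rational map to $\mathcal{E}^7/\{\pm1\}$, where $\mathcal{E}$ is the universal elliptic curve with a point of order $2$. The map is dominant: a general point of $J^7$ arises by blowing up seven points of a plane cubic, and every point of order $2$ is a difference of two ramification points of $A$. Now project to $\mathcal{E}^6/\{\pm1\}$. The cusp form $\eta(\tau)^8\eta(2\tau)^8$ of weight $8$ for $\Gamma_0(2)$ gives a nonzero holomorphic $7$-form on a smooth projective model of this variety \cite{shokurov}. Its pullback is a nonzero holomorphic form on a smooth compactification of $\M_{3,n}[2]$. Since $F^7H^7$ is the space of logarithmic $7$-forms, the class of this form remains nonzero on $\M_{3,n}[2]$.
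\end{proof}

\section{Tables}
\label{tablesec}

We label the irreducible representations of $G$ by their dimension and a letter, as in \cite{atlas} and \cite{bergvall}. The character table gives
\begin{align*}
L^4&=27a+35b+84a+168a+216a+280b,\\
R_1&=L^4+105b+120a+168a+210a+210b+280b+420a+512a,\\
R_2&=105c+189b+189c+210a+216a+280b+336a+378a+420a+512a,\\
R_3&=105c+189a+210a+280b+336a+378a+405a+420a+512a,\\
R_4&=105b+168a+280a+405a+420a+512a.
\end{align*}
Table~\ref{maintable} results from inserting these decompositions and the tables of \cite{bergvall} into \eqref{euler}.

One correction is needed. In the table for $\mathcal{Q}_{\mathrm{ord}}[2]$ in the cited version of \cite{bergvall}, the columns $210a$ and $210b$ are interchanged: as printed, $H^2$ does not contain $H^2(\Qt)$. We have undone this interchange and its effect on the table for $\mathcal{U}$. Only these two columns of Table~\ref{maintable} are affected, and none of the theorems.

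\begin{table}[htbp]
{\small\[
\begin{array}{c|rrrrrrrrrr}
&1a&7a&15a&21a&21b&27a&35a&35b&56a&70a\\\hline
M^2&0&0&0&0&0&1&0&0&0&0\\
M^3&0&0&0&0&0&1&0&1&0&0\\
M^4&0&0&0&0&0&0&0&1&0&0\\
L^4&0&0&0&0&0&1&0&1&0&0\\
M^5&0&0&0&1&0&0&0&0&0&1\\
L^5&0&0&0&0&0&1&0&1&0&0\\
M^6&0&0&0&0&0&0&0&0&1&1\\
L^6&0&0&0&1&0&0&0&0&1&2\\\hline
&84a&105a&105b&105c&120a&168a&189a&189b&189c&210a\\\hline
M^2&0&0&0&0&0&0&0&0&0&0\\
M^3&0&0&0&0&1&1&0&0&0&0\\
M^4&1&0&1&1&1&2&1&0&0&2\\
L^4&1&0&0&0&0&1&0&0&0&0\\
M^5&1&0&2&2&1&2&3&1&1&4\\
L^5&1&0&2&2&1&3&1&1&1&3\\
M^6&0&1&1&0&2&1&2&2&1&2\\
L^6&0&1&2&1&4&2&5&2&1&5\\\hline
&210b&216a&280a&280b&315a&336a&378a&405a&420a&512a\\\hline
M^2&0&0&0&0&0&0&0&0&0&0\\
M^3&0&0&0&1&0&0&0&0&0&0\\
M^4&0&1&0&3&0&1&0&2&1&2\\
L^4&0&1&0&1&0&0&0&0&0&0\\
M^5&2&2&2&3&2&3&4&6&5&6\\
L^5&1&2&1&4&0&2&2&2&4&4\\
M^6&4&1&3&2&5&3&5&6&5&5\\
L^6&5&1&4&4&7&5&7&12&7&9
\end{array}
\]}
\caption{Multiplicities in the pieces $M^k$ (weight $2k$) and $L^k$ (weight $2k+2$) of $H^k(\Qt,\V)$.}
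\label{maintable}
\end{table}

\clearpage
\end{document}
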